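\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title[Three knots yielding homeomorphic lens spaces]{Three knots yielding homeomorphic lens spaces by Dehn surgery}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Saito and Teragaito conjectured that no three distinct knots in the $3$-sphere yield homeomorphic lens spaces by the same Dehn surgery.
We give two counterexamples, with slopes $85$ and $780$.
We then show that, up to mirror images, there is no other counterexample among knots of tunnel number at most one.
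If the Berge conjecture holds, this is the complete list for all knots.
\end{abstract}

\maketitle

\section{Introduction}

We write $K(r)$ for the result of $r$-surgery on a knot $K$ in $S^3$, and $L(p,q)$ for the result of $p/q$-surgery on the unknot.
Knots are considered up to orientation-preserving homeomorphisms of $S^3$.
Homeomorphisms of lens spaces may reverse orientation unless we say otherwise.
We do not count $S^3$ and $S^1\times S^2$ as lens spaces.

A $3$-manifold may arise from infinitely many knots by surgery with one slope \cite{O}, but lens spaces appear to be much more rigid.
Berge \cite{B} observed that some of them, such as $L(37,10)$, arise from two knots.
Saito and Teragaito \cite{ST} constructed infinitely many pairs of knots yielding homeomorphic lens spaces by the same surgery.
Their pairs realize every combination of torus, satellite and hyperbolic knots, apart from two satellite knots, which they proved impossible.
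Later, Tange and Yamada \cite{TY} determined all pairs of torus knots with a common integral lens space surgery, and Ni and Zhang \cite{NZ} gave further pairs of a torus knot and a cable knot.
Saito and Teragaito asked whether three knots can share a lens space surgery, and conjectured from a computer experiment that they cannot.

Our first result disproves this conjecture. Let $T(a,b)$ denote the $(a,b)$-torus knot.

\begin{theorem}\label{thm:exist}
There are hyperbolic knots $K_{85}$ and $K_{780}$ of tunnel number one with the following properties.
\begin{enumerate}
\item The $85$-surgeries on $T(7,12)$, on the $(2,43)$-cable of $T(3,7)$, and on $K_{85}$ are all homeomorphic to $L(85,36)$.
\item The $780$-surgeries on $T(11,71)$, on $T(19,41)$, and on $K_{780}$ are all homeomorphic to $L(780,121)$, by orientation-preserving homeomorphisms.
\end{enumerate}
\end{theorem}

The first triple has one knot of each geometric type, and the second shows that the conjecture fails for oriented lens spaces too.
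Most of the paper is spent on the converse.

\begin{theorem}\label{thm:main}
Suppose that three pairwise non-equivalent knots of tunnel number at most one yield homeomorphic lens spaces by $r$-surgery.
Then, after taking mirror images if $r<0$, the slope and the knots are those of Theorem \ref{thm:exist}(1) or (2).
In particular, no four such knots exist.
\end{theorem}

For arbitrary knots we obtain the same bound for knot Floer homology, and hence for the Alexander polynomial and the genus.

\begin{corollary}\label{cor:hfk}
Fix a slope $r$ and a lens space $L$.
The knots $K$ with $K(r)$ homeomorphic to $L$ have at most three different knot Floer homologies.
They have at most two unless $L$ is homeomorphic to $L(85,36)$ or $L(780,121)$.
\end{corollary}

The Berge conjecture predicts that every knot with a lens space surgery is doubly primitive, and so has tunnel number at most one.
It would therefore remove the hypothesis on tunnel number from Theorem \ref{thm:main}.
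That conjecture is open (see \cite{SS}), and we are not able to remove the hypothesis.
In particular, the following question from \cite{ST} is not settled here.

\begin{question}
Can infinitely many knots yield one lens space by the same surgery?
\end{question}

The topological input to our proofs is the work of Berge \cite{B}, Rasmussen \cite{R}, Greene \cite{G}, Baker--Doleshal--Hoffman \cite{BDH} and Li--Moriah--Pinsky \cite{LMP}.
It reduces Theorem \ref{thm:main} to finding the triple coincidences in Berge's list, which is the problem solved here.

Section \ref{sec:berge} recalls the list and proves Theorem \ref{thm:exist}.
Section \ref{sec:quartic} contains a divisibility lemma.
In Section \ref{sec:BC} we find the lens spaces shared by a Berge--Gabai knot and a non-hyperbolic knot; both triples appear there.
Sections \ref{sec:BB} and \ref{sec:CC} treat Berge--Gabai knots and non-hyperbolic knots among themselves.
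Section \ref{sec:rest} deals with the other Berge knots and finishes the proofs.

\section{Berge knots}\label{sec:berge}

Let $p\ge2$ be an integer and suppose that $K(p)$ is a lens space.
The dual knot is homologous to $\pm k$ times one core of the genus one Heegaard splitting and to $\pm k^{-1}$ times the other, for some unit $k$ modulo $p$.
Then $K(p)=L(p,k^2)$ as an oriented manifold \cite{R,G}.
The Heegaard torus is unique up to isotopy \cite{Bo}, so the set $[k]=\{\pm k,\pm k^{-1}\}\subset\mathbb Z/p$ depends only on $K$ and $p$.
We call it the \emph{class} of the surgery.

The next theorem is due to Berge \cite{B} and Greene \cite[Theorems 1.2 and 1.3]{G}; see also \cite[Theorem 2]{R}.
The form of the list is Rasmussen's \cite[Section 6.2]{R}, reproduced in \cite[Section 1.2]{G}.
We shorten it by allowing $k$, $d$ and $e$ to be negative.

\begin{theorem}\label{thm:list}
The classes of lens space surgeries with slope $p$ are the sets $[k]$, where $k$ is an integer satisfying one of the following.
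\begin{itemize}
\item[(C)] $k=i$ and $p=ij+\eps$, where $i,j\ge1$, $\gcd(i,j)\le2$ and $\eps=\pm1$.
\item[(B)] $p\equiv\pm\rho\pmod{k^2}$, where for some integers $d,e$ one of the following holds:
\[
\begin{array}{llll}
\mathrm{III}:& k+1=de,& e\ \text{odd},& \rho=(2k-1)d;\\
\mathrm{IV}:& 2k-1=de,& & \rho=(k+1)d;\\
\mathrm{V}:& k+1=de,& d\ \text{odd},& \rho=(k+1)d.
\end{array}
\]
\item[(F)] $k^2+k+1\equiv0$ or $k^2-k-1\equiv0\pmod p$.
\item[(S)] $11p=2k^2+k+1$ and $k\equiv2$ or $3\pmod{11}$.
\end{itemize}
Each class belongs to exactly one doubly primitive knot with surface slope $p$.
Every knot with that class has the same knot Floer homology as this doubly primitive knot.
\end{theorem}

A class may have more than one of the types C, B, F, S.
In type C we have $[i]=[j]$.
The knot is $T(i,j)$ if $\gcd(i,j)=1$, and the $(2,ij/2+\eps)$-cable of $T(i/2,j/2)$ otherwise.
These are all the integral lens space surgeries on non-hyperbolic knots \cite{Mo,BL,W,Wu}.
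Type B consists of Berge--Gabai knots, type F of knots on a genus one fiber, and type S of the sporadic knots.

\begin{proof}[Proof of Theorem \ref{thm:exist}]
Let $p=85$.
The equations $85=7\cdot12+1=6\cdot14+1$ give the classes $\{\pm7,\pm12\}$ and $\{\pm6,\pm14\}$ of the torus knot and the cable knot.
For $k=11$ we have $2k-1=3\cdot7$ and $85\equiv-3(k+1)\pmod{121}$.
So $\{\pm11,\pm31\}$ is a class of type B. Let $K_{85}$ be its doubly primitive knot.
The lens spaces are homeomorphic because $11^2\equiv6^2\equiv-7^2\pmod{85}$.

Let $p=780=11\cdot71-1=19\cdot41+1$.
For $k=59$ we have $2k-1=13\cdot9$ and $780=13(k+1)$.
So $\{\pm59,\pm119\}$ is a class of type B. Let $K_{780}$ be its doubly primitive knot.
Here $59^2\equiv19^2\equiv11^{-2}\pmod{780}$.

Neither of the two type B classes contains a divisor of $p-1$ or $p+1$.
Thus they are not of type C, and the two knots are hyperbolic.
Being doubly primitive, they have tunnel number one.
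\end{proof}

\begin{remark}
The examples can also be checked with Greene's changemaker lattices \cite{G}. Let $e_0,e_1,\dots$ be orthonormal.
The orthogonal complement of $(1,1,1,3,3,8)$ has the basis
\[
e_3-e_4,\quad e_0+e_1+e_2-e_3,\quad e_5-e_4-e_3-e_2-e_1,\quad e_1-e_0,\quad e_2-e_1,
\]
so it is the linear lattice of $85/49=[2,4,5,2,2]^-$.
Likewise, the complement of $(1,1,1,1,1,1,7,7,13,13,13,13)$ is the linear lattice of
$780/659=[2,2,2,2,2,4,2,2,2,8,2]^-$.
\end{remark}

We say that a lens space $L$ of order $p$ \emph{carries} a class $[k]$ from Theorem \ref{thm:list} if $L$ is homeomorphic to $L(p,k^2)$.
Two classes $[k]$ and $[k']$ are carried by the same $L$ if and only if $k'^2\equiv\pm k^{\pm2}\pmod p$.
The integers in $(0,p)$ congruent to $\pm k^{\pm2}$ are the \emph{residues} of $L$.
Our goal is the following.

\begin{theorem}\label{thm:arith}
If a lens space carries three different classes, then either $p=85$ and they are $[6],[7],[11]$, or $p=780$ and they are $[11],[19],[59]$.
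\end{theorem}

Call $p$ \emph{admissible} if $z^2\equiv\pm1\pmod p$ has at least six solutions in all.

\begin{lemma}\label{lem:adm}
If a lens space carries three classes, then $p$ is admissible.
The following are not admissible: prime powers; two or four times an odd prime power; and products of two odd prime powers, if one of the primes is $3$ modulo $4$.
In particular, an odd admissible number is at least $65$.
\end{lemma}

\begin{proof}
Choose representatives $k_1,k_2,k_3$ with $k_n^2\equiv\pm k_1^2$.
The six elements $\pm k_n/k_1$ are different solutions.
The rest follows from the Chinese remainder theorem.
\end{proof}

If $p=ij+\eps\ge7$ is as in (C), then $i\ne j$, and $c=\min(i,j)$ satisfies $c^2<p$.
We call $c$ the \emph{small root}.
It divides $p-\eps$, it determines the class, and $c^2$ is a residue.

We now normalize type B.
If $|k|=1$, $|d|=1$ or $|e|=1$, or if $k=-4$ in IV, then $\pm\rho\equiv1+ak\pmod{k^2}$ with $|a|\in\{1,2\}$, so the class has type C.
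The case $|e|=3$ of III and the case $|d|=3$ of V are contained in IV.
From now on, a class of type B is one given by a \emph{datum} $(k,\rho,\sigma)$ of one of the following kinds, with $p\equiv\pm\rho\pmod{k^2}$:
\[
\begin{array}{lllll}
\mathrm{III}:& k+1=de,& \rho=(2k-1)d,& \sigma=(k+1)e,& |d|\ge2,\ |e|\ge5,\ e\ \text{odd};\\
\mathrm{IV}:& 2k-1=de,& \rho=(k+1)d,& \sigma=(k+1)e,& |d|,|e|\ge3,\ k\ne-4;\\
\mathrm{V}:& k+1=de,& \rho=(k+1)d,& \sigma=(2k-1)e,& |d|\ge5,\ |e|\ge2,\ d\ \text{odd}.
\end{array}
\]
If $(k,\rho,\sigma)$ is a datum, then so are $(k,-\rho,-\sigma)$ and $(k,\sigma,\rho)$; the latter exchanges III and V.
Every datum satisfies
\begin{gather}
\rho\sigma=(k+1)^2(2k-1)=k^2(2k+3)-1,\label{eq:prod}\\
|k+1|\ge6,\qquad 3|k+1|\le|\rho|,|\sigma|\le(2k^2+k-1)/3.\label{eq:bound}
\end{gather}
Hence $p$ differs from every multiple of $k^2$ by at least $7$.
The product $e\rho$ equals $2k^2+k-1$ in III and IV, and $(k+1)^2$ in V, so $e$ has the sign of $\rho$.
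Finally, $\rho\not\equiv\pm1\pmod k$, because $\rho\equiv\pm d$ and $2\le|d|\le|k|-2$.

\section{Divisors of a quartic polynomial}\label{sec:quartic}

\begin{lemma}\label{lem:quartic}
Let $(k,\rho,\sigma)$ be a datum and let $1\le|t|\le3$.
Suppose that $uv=k^4-tk^2+1$, where $u,v>0$ and $u\equiv\pm\rho\pmod{k^2}$.
\begin{enumerate}
\item If $t$ is odd, then one of the following holds:
\begin{itemize}
\item $t=-1$, $k\equiv2\pmod3$ and $\{u,v\}=\{(k^2-k+1)/3,\ 3(k^2+k+1)\}$;
\item $t=1$, $k=2s^2$ with $|s|\ge2$, and $\{u,v\}=\{k^2+(k+1)(1\pm2s)\}$.
\end{itemize}
\item If $t$ is even, $u=i^2$, $v=h^2$ with $i,h>0$, and $\gcd(i,h)\le2$, then $t=2$, $k=4s-1$ with $s$ odd and $|s|\ge3$, and $\{i,h\}=\{|2s|,|8s-4|\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
We may assume $u\equiv\rho$, and then $v\equiv-\sigma\pmod{k^2}$ by \eqref{eq:prod}.
So the situation is symmetric in $u$ and $v$.
Since $uv<(k^2+2)^2$, we may assume $u<k^2$.

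First let $u=\rho>0$.
In III, $d$ divides $2-t$ and $2k-1$ divides $17-4t$, while $|2k-1|\ge10|d|-3$.
This leaves only $t=-2$, $k=13$, $u=50$, and $50$ is not a square.
In IV and V, $k+1$ divides $2-t$, so $t=2$.
In IV it follows that $d$ divides $8(k+1)(k-1)^2\equiv3\pmod d$, so $d=\pm3$ divides $k+1$.
Thus in both cases $k+1=df$ and $u=d^2f$, with $d$ odd and $f\ge2$.
As $u$ is a square, $f=g^2$, $i=|d|g$ and $h=g|k-1|$.
Hence $g=2$, which gives (2) with $s=d$.

Now let $u=k^2+\rho$ with $\rho<0$.
Write $v=\nu k^2-\sigma$. By the first case and symmetry, we may assume $\nu\ge1$.
By \eqref{eq:prod}, the equation for $uv$ becomes
\begin{equation}\label{eq:nu}
\nu(k^2+\rho)=k^2+\sigma+2k+3-t.
\end{equation}
Here $\sigma$ and $k$ have opposite signs.
By \eqref{eq:bound}, $u\ge(k^2-k+1)/3$, and the right side of \eqref{eq:nu} is at most $k^2-k+3$ if $k>0$, and at most $(5k^2+7k+17)/3$ if $k<0$.
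Hence $\nu\le4$.
Put $\mu=\nu+t-2$. Then $|\mu|\le5$ and
\[
\mu+\nu\rho-\sigma\equiv0\pmod{k+1}.
\]

In IV this forces $\mu=0$, so $\nu\ne2$.
Dividing \eqref{eq:nu} by $k+1$ gives $(\nu-1)(de-1)+2\nu d-2e=4$.
For $\nu=1,3,4$ this reads
\[
e=d-2,\qquad (d-1)(e+3)=0,\qquad (3d-2)(3e+8)=5,
\]
respectively.
The first two are the cases in (1), with $d=2s+1$ and $e=-3$. The third is impossible.

In III with $\nu=1$, \eqref{eq:nu} reads $de(2d-e-2)=3d+1-t$.
The left side has absolute value at least $5|d|$.
So $d=2$, $|e|=5$ and $|2-e|=1$, which is absurd.
This did not use the sign of $\rho$, so by symmetry it excludes V with $\nu=1$ as well.
In V, the congruence gives $\mu=e(\lambda d-3)$ for an integer $\lambda$.
Since $e\le-2$ and $|\mu|\le5$, we get $\mu=-4$, and so $\nu=1$.

There remains III with $\nu\ge2$.
Now $u\ge(3k^2-k+1)/5$ and $|\sigma|\le(k+1)^2/2$, so \eqref{eq:nu} forces $k<0$ and $\nu=2$.
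The congruence says that $de$ divides $t-6d$.
Hence $(d,e,t,u)$ is one of
\[
(2,-5,2,75),\quad(2,-7,-2,163),\quad(3,-5,3,157),\quad(3,-7,-3,349).
\]
In the first two, $u$ is not a square. The last two do not satisfy \eqref{eq:nu}.
\end{proof}

\section{Berge--Gabai knot and non-hyperbolic knot}\label{sec:BC}

\begin{proposition}\label{prop:table}
Suppose that $L$ carries a class of type B, given by a datum $(k,\rho,\sigma)$, and a class of type C, given by $p=ij+\eps$.
Then $(p,k;\{i,j\})$ appears in Table \ref{tab:pairs}, or is one of
\begin{gather*}
(7,5;\{2,3\}),\quad(7,5;\{2,4\}),\quad(32,5;\{3,11\}),\quad(57,5;\{4,14\}),\\
(45,-16;\{4,11\}),\quad(91,-16;\{4,23\}),\quad(91,17;\{4,23\}),\\
(125,24;\{7,18\}),\quad(125,-26;\{7,18\}),\quad(295,-22;\{8,37\}),\\
(1493,24;\{18,83\}),\quad(265,-26;\{7,38\}),\quad(1680,17;\{23,73\}).
\end{gather*}
\end{proposition}

\begin{table}[ht]
\[
\begin{array}{c|c|c|c|c}
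\text{row}&k&\{i,j\}&\eps&p\\\hline
1&4s-1&|2s|,\ |10s-4|&1&k^2+(k+1)^2/4\\
2&4s-1&|2s|,\ |6s-4|&1&k^2-(k+1)^2/4\\
3&4s-1&|8s-4|,\ |10s-4|&1&4(k-1)^2+k^2\\
4&4s-1&|6s-4|,\ |8s-4|&-1&4(k-1)^2-k^2\\
5&3s+2&|s|,\ |2s+3|&1&(k+1)(2k-1)/9\\
6&3s+2&|2s+3|,\ |9s+12|&-1&(k+3)(2k+3)\\
7&(s^2-3)/2&|s|,\ k+s+1&-\sgn s&(k+1)|s+2|\\
8&(s^2-3)/2&k+1,\ k+s+1&1&k^2+(k+1)(s+2)
\end{array}
\]
\caption{In rows 1--4, $s$ is odd and $|s|\ge3$. In rows 5 and 6, $s\ge4$ or $s\le-5$. In rows 7 and 8, $s$ is odd and $|s|\ge5$.}
\label{tab:pairs}
\end{table}

Row 5 contains the torus knots $T(3n+2,6n+7)$ that are paired with hyperbolic knots in \cite{ST}.

\begin{proof}
Order $i,j$ so that $k^2=\tau i^2+\beta p$ with $\tau=\pm1$ and $\beta\in\mathbb Z$. We call such a configuration a \emph{solution}.
Put
\[
p^*=(j^2k^2-\tau)/p,\qquad i^*=\beta j+\tau i.
\]
Direct calculation gives
\[
p^*=i^*j-\tau\eps,\qquad k^2=\tau i^{*2}-\tau\beta p^*,\qquad p^*\equiv\pm\sigma\pmod{k^2}.
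\]
Also $\gcd(i^*,j)=\gcd(i,j)$.
So $(p^*,i^*,j)$ is a solution for the datum $(k,\sigma,\rho)$, with the same $|\beta|$.
We call it the \emph{companion}. Taking the companion is an involution.

If $\beta=0$, then $i=|k|$ and $\rho\equiv\pm1\pmod k$, which is false.
If $|\beta|=1$, then $ii^*=k^2-\beta\eps$, $i^2\equiv\pm\rho\pmod{k^2}$ and $\gcd(i,i^*)\le2$.
By Lemma \ref{lem:quartic}(2), $\eps=\beta$, $k=4s-1$ and $\{i,i^*\}=\{|2s|,|8s-4|\}$.
Since $p=|k^2-\tau i^2|$ and $j=|i^*-\tau i|$, we obtain rows 1--4.

Let $|\beta|\ge2$.
If $p>k^2$, then $i^2\ge2p-k^2\ge p+7$, so $j^2<p$ and $p^*<k^2$.
It therefore suffices to find the solutions with $p<k^2$ and their companions.
We choose the sign of the datum so that $p=\rho$ or $p=k^2+\rho$.
Put $D=|d|$, and let $c$ be the small root.

\smallskip
\emph{Case 1: $p=\rho$, in V.}
Here $p=D^2e$ and $k^{\pm2}\equiv1\mp2de\pmod p$.
So $c^2=2De-\eta$ or $c^2=p-2De+\eta$, with $\eta=\pm1$.

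In the first case $2p\equiv\eta D\pmod c$, so $D-2\eps\eta=gc$ for an odd $g>0$.
Squaring modulo $D$ shows that $D$ divides $g^2+4\eta$.
If $g\ge3$, then $(D+2)^2\ge g^2c^2\ge\max(9,D-4)(4D-1)$, which holds for no $D\ge5$.
So $g=1$, $D=5$, $c=7$ and $e=5$.
This gives $p=125$ with $k=24$ or $-26$. The companions have $p^*=1493$ and $265$.

In the second case $c>D-1$, $c$ is prime to $De$, and $c$ divides $2De-\eta-\eps$.
Hence $\eps=\eta$, and $c$ divides $2c^2-2(D-2)(De-\eta)=2\eta(D-1)$.
So $c=2(D-1)$. Then $D(D-2)$ divides $4-\eta$, which is impossible.

\smallskip
\emph{Case 2: $p=\rho$, in III or IV.}
Here $e>0$ is odd, $ep=2k^2+k-1$, and $k^{-2}\equiv2k+3\pmod p$.
So there are integers $\lambda,\gamma$, with $\lambda$ odd, such that
\[
2\tau i^2=\lambda p-(k-1),\qquad \tau j^2=\gamma p+2k+3.
\]
Multiplying these and using $ij=p-\eps$, we get
\begin{equation}\label{eq:star}
(\lambda\gamma-2)p+\lambda(2k+3)-\gamma(k-1)=e-4\eps.
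\end{equation}

Suppose $c=i$. Then $\lambda=\tau$, and \eqref{eq:star} becomes $2i^2(\tau\gamma-2)=e-5\tau-4\eps$.
If the right side is not zero, then
\[
e+9\ge2i^2\ge3|k+1|-|k-1|\ge2|k|-4\ge3e-5.
\]
Thus $e\le7$, $i\le2$ and $k=5$, contradicting the second inequality.
So $e=9$ and $\tau=\eps=1$, whence $i=|k-2|/3$.
This is row 5. Here $\beta=4$, and the companion is row 6.

Suppose $c=j$. Then $\gamma=0$ or $\gamma=\tau=-\sgn k$.

Let $\gamma=0$. By \eqref{eq:star}, $j^2=|2k+3|$ divides $2p+e-4\eps$.
In IV this says that $de+4$ divides $e-d-4\eps$.
If $e=d+4\eps$, then $j=d+2\eps$, and we get row 7 with $s=-\eps j$; the companion replaces $s$ by $-s$.
Otherwise $d<0$ and $(D-1)(e-1)\le9$, which gives $j^2=11$.
In III, $2de+1$ divides the odd number $e-8d-4\eps$.
This forces $d<0$ and $(2D-1)(e-4)\le9$.
Then $j^2=2De-1$ is a square only for $D=e=5$.
We get $(p,k)=(265,-26)$, with $p^*=125$.

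Let $\gamma=\tau=-\sgn k$.
By \eqref{eq:star}, $j^2=p-|2k+3|$ divides the positive number $|3k+7|+e-4\eps$.
In III, this says that
\[
j^2=2D(D-1)e+\tau(3D+1)\quad\text{divides}\quad(3D+1)e-4\tau-4\eps.
\]
For $D\ge4$ the first number is too large.
For $D=2$ it is $\pm3$ modulo $8$, and for $D=3$ it is $2$ modulo $4$.
In IV, it says that
\[
2j^2=D(D-2)e-\tau(3D-8)\quad\text{divides}\quad(3D+2)e-17\tau-8\eps.
\]
For $D\ge7$ the first number is too large.
For $D=5$, $15e-7\tau$ divides $2e-10\tau-8\eps$, so the latter is zero and $(p,k,j)=(105,-22,8)$.
This lies in row 5, and $p^*=295$.
For $D=3$, $2j^2=3e-\tau$ divides $40\tau+24\eps$, so $j$ divides $4$.
As $k\ne-4$, we get $(p,k,j)=(45,-16,4)$, with $p^*=91$.

\smallskip
\emph{Case 3: $p=k^2+\rho$, with $e=-3$ in IV or $e=-2$ in V.}
In the first situation, $3p=k^2-k+1$ and $k\equiv2\pmod3$.
The residues are $N$ and $p-N$, where $N\in\{|k|,|k-1|\}$ and $3p=N^2\pm N+1$.
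If $c^2=p-N$, then $3c^2$ equals $(N-1)^2$ or $(N-2)^2-3$, and both are impossible.
If $c^2=N$, then $c$ divides $1-3\eps$, so $N=4$ or $16$.
We obtain $(p,k)=(7,5)$, $(91,-16)$ or $(91,17)$.
The first has $j=3$ or $4$, with $p^*=32$ or $57$. The others have $p^*=45$ and $1680$.

In the second situation, $p=2w^2-1$, where $w=|k-1|/2$ is even.
The residues are $4w\pm3$, $2(w-1)^2$ and $2(w-1)^2-6$.
None is a square; for the last, reduce modulo $9$.

\smallskip
\emph{Case 4: $p=k^2+\rho$ otherwise.}
Now $|\rho|\le(2k^2+k-1)/5$, so $p>k^2/2$ and $|\sigma|\ge5|k+1|$.
We may assume that the companion is not in Cases 1--3, and that $p\le p^*$.
Then $p\le j|k|$, so $j>1$ and $i\le|k|$.
It follows that $\tau=-1$ and $k^2+i^2=\beta p$ with $\beta=2$ or $3$.
If $\beta=3$, then $3$ divides $k$, $i$ and $p$, which is absurd.
So $i^2=k^2+2\rho\ge(k^2-2k+2)/5$.

Write $p^*=\alpha k^2-\sigma$, where $\alpha\ge1$.
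We have $p^*=2j^2-p+2\eps$, and $j^2=\alpha p-\sigma-2k-3$ by \eqref{eq:prod}. Hence
\begin{equation}\label{eq:alpha}
(2\alpha-1)(k^2+2\rho)=k^2+2\sigma+8k+12-4\eps.
\end{equation}
The right side is at most $k^2-2k+6$ if $k>0$, and at most $(7k^2+26k+46)/3$ if $k<0$.
So $\alpha\le3$ if $k>0$, and $\alpha\le6$ in any case.
Put $\mu=\alpha-3+2\eps$. Then $|\mu|\le5$, and half of \eqref{eq:alpha} gives
\[
\mu+(2\alpha-1)\rho-\sigma\equiv0\pmod{k+1}.
\]

In V we get $\mu=e(\lambda d-3)$ for an integer $\lambda$, so $|\mu|\ge6$, a contradiction.

In III, $i^2=k^2+2(2k-1)d$ is $2$ modulo $4$ if $d$ is odd, and $5$ modulo $8$ if $d\equiv2\pmod4$.
So $4$ divides $d$, which divides $\mu$. Thus $\alpha=1$ or $5$.
If $\alpha=1$, then $e$ divides $3-\mu/d\in\{2,3,4\}$, which is impossible.
If $\alpha=5$, then $k<0$ and $\sigma\le(k+1)^2/4$, so the right side of \eqref{eq:alpha} is too small.

In IV we get $\mu=0$.
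For $(\alpha,\eps)=(5,-1)$, \eqref{eq:alpha} reduces to $(2d-1)(2e+9)=3$, which is impossible.
For $(\alpha,\eps)=(1,1)$ it reduces to $d-e=4$.
With $s=d-2$ we find $i=k+s+1$ and $j=k+1$.
This is row 8, and the companion replaces $s$ by $-s$.
\end{proof}

Among the thirteen isolated entries in Proposition \ref{prop:table}, only the last two have admissible $p$.
We write $p_n$ for the value of $p$ in row $n$.
Every $k$ in the table satisfies $k\ge11$ or $k\le-13$. For such $k$,
\begin{equation}\label{eq:order}
p_5<p_2<k^2<p_1<\min(p_4,p_6),\qquad\max(p_4,p_6)<p_3,\qquad p_4\ne p_6,
\end{equation}
the last because $p_4-p_6=k^2-17k-5$.
In rows 7 and 8 we have $k\ge11$ and $|s+2|\le(2k-1)/3$. Hence
\begin{equation}\label{eq:order2}
p_7<k^2,\qquad p_5<p_8<2k^2<\min(p_4,p_6).
\end{equation}

\begin{proposition}\label{prop:BCC}
If $L$ carries three different classes of types B, C, C, then they are one of the two triples in Theorem \ref{thm:arith}.
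\end{proposition}

\begin{proof}
The pair $(p,k)$ must occur twice in Proposition \ref{prop:table}, with different $\{i,j\}$, and $p$ is admissible.
The value $k=-26$ is in no row, and $k=17$ gives only $p_5=66$ and $p_6=740$.
So the isolated entries do not contribute.
Within one row, $(p,k)$ determines $s$.
By \eqref{eq:order}, one of the two entries lies in row 7 or 8.

Modulo $k+1$ we have $p_7\equiv0$ and $p_2\equiv p_8\equiv1$.
So $p_7$ can only equal $p_5$.
Since $2k-1=(s+2)(s-2)$ in row 7, this happens when $|s-2|=9$.
For $s=-7$, both rows give $k=23$ and $\{i,j\}=\{7,17\}$.
For $s=11$ we get $p=780$ and $k=59$, with $\{11,71\}$ and $\{19,41\}$.

By \eqref{eq:order2}, $p_8$ can otherwise only equal $p_1$ or $p_2$.
This requires $s^2-1=\pm8(s+2)$, whose only solution with $|s|\ge5$ is $s=-5$.
Then $p=85$ and $k=11$, with $\{7,12\}$ and $\{6,14\}$.
\end{proof}

\begin{proposition}\label{prop:BBC}
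No lens space carries three different classes of types B, B, C.
\end{proposition}

\begin{proof}
Otherwise one admissible $p$ and one pair $\{i,j\}=\{a,b\}$, with $a<b$, occur with two values of $k$.
Within one row, $(a,b)$ determines $s$. Put $S=|s|$.

Both $a$ and $b$ are even exactly in rows 1--4.
Row 4 is distinguished among them by $\eps$, and row 3 by $4\mid a$.
Rows 1 and 2 are disjoint because $6S+4<10S-4$.

For $\eps=-1$, row 6 has $2b=9a\pm3$ and row 7 has $2b=a^2+2a-1$.
These have no common integer solution, and $(7,38)$ satisfies neither.

For $\eps=1$, row 5 has $b=2a\pm3$ and row 7 has $2b=a^2-2a-1$.
Row 8 has $7\le a<b<2a$, $b-a=S$, and $2a=S^2-1$ or $S^2-2S-1$.
The pair $(23,73)$ satisfies none of these.
Row 7 has $b>2a$ unless $a=5$, so it misses row 8.
Rows 5 and 8 could only meet if $a=S+3$, which has no integer solution.
Rows 5 and 7 meet at $(5,7)$ and $(7,17)$.
In the first case $p=36$ is not admissible. In the second, both rows have $k=23$.
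\end{proof}

\section{Two Berge--Gabai knots}\label{sec:BB}

In this section we show that $p$ and $\pm k^2$ modulo $p$ almost always determine a class of type B.
Choose the sign of the datum so that $\sigma>0$. Then $d>0$.
Put $m=d$ in IV and V, and $m=2d$ in III.
If $m$ is odd, then $m\ge3$ and $|2k-1|\ge3m$.
If $m$ is even, then $m\ge4$ and $2k+2=em$ with $e$ odd and $|e|\ge5$.

Write $p=|nk^2+\rho|$ and set
\[
x=\frac{n\sigma+2k+3}{nk^2+\rho},\qquad \xi=\frac{2}{\|x\|},
\]
where $\|x\|$ is the distance from $x$ to $\mathbb Z$.
By \eqref{eq:prod}, the numerator of $x$ is inverse to $k^2$ modulo $p$.
So $\xi$ depends only on $p$ and $\pm k^2$ modulo $p$.
Also $|x-\sigma/k^2|=1/(pk^2)$.
Substituting the values of $\rho$ and $\sigma$ gives
\begin{align*}
\frac2x&=m-\frac{m}{2k+3+\theta},&\theta&=\frac{2n}{n(k-1)+m}&&(m\text{ odd}),\\
\frac2x&=m-\frac{4m}{2k+3+\theta},&\theta&=\frac{n}{n(2k+1)+2m}&&(m\text{ even}).
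\end{align*}
In both cases $\theta$ is zero or has the sign of $k$.
We have $|\theta|\le2/(|k-1|-m)$ for odd $m$, and $|\theta|\le1/(|2k+1|-2m)\le1/(3m-1)$ for even $m$.
Thus $|\theta|\le1$ if $m\ge4$, and $|\theta|\le2$ if $m=3$.

If $m\ge5$, then $\xi=2/x$.
Moreover, $|\xi-m|<1/2$ for odd $m\ge5$, and $|\xi-m|<1$ for even $m\ge6$.
For the two smallest values of $m$,
\begin{equation}\label{eq:small}
\xi=6+\frac{12}{2k+\theta}\quad(m=3),\qquad
\xi=4+\frac{16}{|2k-1|+|\theta|-4}\quad(m=4).
\end{equation}
These formulas give the intervals in Table \ref{tab:xi}. If $m\ge8$, then $\xi>7.21$.

\begin{table}[ht]
\[
\begin{array}{c|c|l||c|c|l}
m&k&\text{range of }\xi&m&k&\text{range of }\xi\\\hline
3&-7&[5.142,5.167]&5&8&[4.736,4.75]\\
3&-10&[5.4,5.408]&5&9&[4.761,4.77]\\
3&\le-13&[5.53,6)&5&13&[4.827,4.83]\\
3&\ge11&(6,6.55]&5&14&[4.838,4.84]\\
3&8&[6.727,6.75]&5&\ge18&[4.87,5)\\
3&5&[7,7.2]&5&\le-21&(5,5.13]\\
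4&|k|\ge15&(4,4.6]&5&-17&[5.16,5.162]\\
4&13&[4.76,4.762]&5&-16&[5.171,5.173]\\
4&-11&[4.838,4.843]&5&-12&[5.235,5.239]\\
4&9&[5.222,5.231]&5&-11&[5.259,5.264]\\
6&14&[5.225,5.228]&5&-7&[5.428,5.455]\\
6&\ge20&[5.44,6)&7&11&[6.72,6.728]\\
6&<0&(6,6.83]&7&\ge13&[6.758,7)\\
&&&7&<0&(7,7.42]
\end{array}
\]
\caption{All data with $m\le7$.}
\label{tab:xi}
\end{table}

\begin{proposition}\label{prop:BB}
Suppose that $L$ carries two different classes of type B, given by data with $k^2\equiv\pm k'^2\pmod p$.
Then $L$ carries no third class.
In particular, no lens space carries three classes of type B.
\end{proposition}

\begin{proof}
We use primes for the second datum. We have $\xi=\xi'$ and $k\ne k'$.
Put $r=\min(\sigma,k^2-\sigma)$.
Then $\|x\|$ differs from $r/k^2$ by $1/(pk^2)$, and from $r'/k'^2$ by $1/(pk'^2)$. Hence
\begin{equation}\label{eq:det}
p\,|rk'^2-r'k^2|=|k^2\pm k'^2|.
\end{equation}

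If $m=m'\ne4$, then $2k+\theta=2k'+\theta'$.
The bounds on $\theta$ give $k=k'$, where for $m=3$ we also use $k\equiv k'\pmod3$.
If $m=m'=4$, then $|2k-1|=|2k'-1|$ and $k\equiv k'\equiv1\pmod4$, so again $k=k'$.
Thus $m\ne m'$.

Suppose that $m,m'\ge5$.
We may assume that $m$ is even. With $\eta=\sgn k$, we then have $m'=m-\eta$, $\sgn k'=-\eta$, and
\[
\frac{4m}{w}+\frac{m'}{w'}=1,\qquad w=|e|m+\eta+|\theta|,\qquad w'=|2k'-1|-4\eta+|\theta'|.
\]
Let $|e|\ge7$.
If $\eta=-1$, the left side is less than $24/41+1/3<1$.
If $\eta=1$ and $m'\ge7$, it is less than $4/7+7/17<1$.
So $(m,m')=(6,5)$, and the equation forces $(k,k')=(20,-7)$.

Let $|e|=5$. Solving for $w'$ gives
\[
|2k'-1|-5m'=\frac{4(2-(m'-\eta)|\theta|)}{m+\eta+|\theta|}-|\theta'|.
\]
The left side is an even integer, and the right side lies in $(-1,8/5]$.
So both vanish, and $k'=2-k$.
Then $r=5|k+1|$ and $r'=5|k-3|$, so \eqref{eq:det} gives $20p\le k^2+(k-2)^2$.
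But $|\rho|=(2k^2+k-1)/5$ lies between $k^2/3$ and $k^2/2$, so $p>k^2/3$. This is a contradiction.

It remains to consider $m\in\{3,4\}$. We first dispose of two overlaps in Table \ref{tab:xi}.
If $(m,m')=(3,6)$, then $4k+2k'+3=-2\theta-\theta'$.
The left side is $3$ modulo $12$ and the right side lies in $(-5,1)$, which is impossible.
If $(m,k)=(3,5)$ and $m'=7$, then $\xi=7+(n+1)/(7n+5)$ and $k'<0$, so
\[
|2k'+3|+|\theta'|=49-14/(n+1).
\]
This requires $|2k'+3|\in\{41,45,55,59\}$, and then $|\theta'|\le1/8$. No integer $n$ satisfies the equation.

Five overlaps remain. We list them after the pair $(20,-7)$ found above, with the values of $p$ allowed by \eqref{eq:det}.
\[
\begin{array}{c|cccccc}
(k,k')&(20,-7)&(-7,-17)&(8,11)&(9,14)&(-11,14)&(13,9)\\
(r,r')&(147,18)&(19,112)&(19,36)&(31,75)&(50,81)&(71,34)\\
p&117&80&37&115,\ 277&75,\ 317&50
\end{array}
\]
Only $80$ is admissible.
For $p=80$, the solutions of $z^2\equiv\pm49^{\pm1}$ form just two classes, $\{\pm7,\pm23\}$ and $\{\pm17,\pm33\}$.

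The last assertion follows because, among three classes carried by $L$, two of the given representatives satisfy $k^2\equiv\pm k'^2$.
\end{proof}

\section{Non-hyperbolic knots}\label{sec:CC}

The descent in the next proof is in the spirit of the argument with binary quadratic forms in \cite[Section 3]{ST}.
Pairs of torus knots were classified in \cite{TY}, but we need cable knots as well.

\begin{proposition}\label{prop:CCC}
No lens space carries three classes of type C.
\end{proposition}

\begin{proof}
Otherwise $p$ is admissible, and the squares of the three small roots are three different residues.
Two of these are complementary, so $p=a^2+b^2$ for small roots $a<b$.
The third small root $c$ satisfies $c^2\equiv\pm a^{-2}\pmod p$. In particular $a\ge2$.
Write $p=aj+\eps=bj'+\eps'$ as in (C).
Since $a$ and $b$ are coprime, there is an integer $N\ge1$ with
\[
b^2+a^2-\eps=Nab\quad(\eps'=\eps),\qquad\text{or}\qquad b^2-a^2-\eps=Nab\quad(\eps'=-\eps).
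\]
The conditions $\gcd(a,j),\gcd(b,j')\le2$ become $\gcd(N,a),\gcd(N,b)\le2$.

It is classical that $a^2+b^2+1=Nab$ forces $N=3$.
For the other three equations, suppose $N\ge3$.
The step $(a,b)\mapsto(|b-Na|,a)$ produces a smaller solution of one of these equations, and repeating it leads to $(0,1)$.
Hence $N$ divides $a$ or $b$, a contradiction.
This leaves four cases. In each, $c^2\equiv\pm j^2\pmod p$.

(i) $b=a+1$ and $j=2b$.
Then $c^2$ is $4a+2$ or $p-4a-2$. These are $2$ and $3$ modulo $4$.

(ii) $b^2-2ab-a^2=\pm1$ and $j=2a+2b$.
Then $p\equiv1\pmod4$ and $2.4\le b/a\le2.5$.
So $c^2$ is $8ab-2p$ or $3p-8ab$. Again these are $2$ and $3$ modulo $4$.

For the other two cases, write $cc'=p\pm1$ as in (C). Then $c'^2\equiv\pm a^2\pmod p$, that is,
\begin{equation}\label{eq:frac}
c'^2/p=(1\pm1/p)^2\,p/c^2\quad\text{is congruent to}\quad\pm a^2/p\pmod1.
\end{equation}

(iii) $b^2-ab-a^2=\pm1$ and $j=2a+b$.
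Then $a,b$ are consecutive Fibonacci numbers.
As $13$, $34$, $89$ and $233$ are not admissible, $p\ge610$ and $21/13\le b/a\le34/21$.
So $a^2/p\in(0.276,0.278)$ and $j^2/p\in(3.616,3.622)$.
Hence $c'^2/p$ lies in $(1.60,1.63)$ or $(2.59,2.66)$, contradicting \eqref{eq:frac}.

(iv) $b^2-3ab+a^2=-1$ and $j=3b$.
As $29$ and $194$ are not admissible, $p\ge1325$ and $34/13\le b/a<(3+\sqrt5)/2$.
So $a^2/p\in(0.12732,0.12755)$, and $c^2$ is $9a^2-p$ or $2p-9a^2$.
Hence $c'^2/p$ lies in $(6.74,6.87)$ or $(1.16,1.18)$, contradicting \eqref{eq:frac}.
\end{proof}

\begin{proposition}\label{prop:nonint}
No three knots yield homeomorphic lens spaces by the same non-integral surgery.
\end{proposition}

\begin{proof}
We may assume that the slope is $p/n$ with $p>0$ and $n\ge2$.
By \cite{CGLS,Mo}, each non-trivial knot involved is a torus knot $T(i,j)$ with $2\le i<j$ and $p=nij\pm1$, and it yields $L(p,ni^2)$.
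Here $ni^2<p$, and $i$ determines $j$.
The unknot yields $L(p,ni^2)$ with $i=1$.
Three knots would give three different integers $ni^2$ in $(0,p)$, all congruent to $\pm q^{\pm1}$ for one $q$.
Two of them would sum to $p$, although $n$ is prime to $p$.
\end{proof}

\section{The remaining types}\label{sec:rest}

\subsection{Knots on a genus one fiber}

\begin{proposition}\label{prop:F}
No lens space carries three different classes of types B, C or F, at least one of which has type F.
\end{proposition}

\begin{proof}
Suppose that $L$ does. Then $p$ is odd, so $p\ge65$.
The two congruences in (F) give $k^2+k^{-2}\equiv-1$ and $3$, respectively.
So every class $[k]$ carried by $L$ satisfies
\begin{equation}\label{eq:trace}
k^2+k^{-2}\equiv t\pmod p\quad\text{for some }t\in\{\pm1,\pm3\}.
\end{equation}
The number $|t|$ depends only on $L$, and it tells which congruence in (F) holds.
The sign of $t$ then fixes $k^{\pm2}$, and $k$ is a linear function of $k^2$ in (F).
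Thus $L$ carries only one class of type F.

Suppose that the other two classes have type C, with small roots $a<b$.
By \eqref{eq:trace}, $a\ge2$, and one of $b^2\pm a^2$ is congruent to an integer of absolute value at most $3$.
Hence $a^2+b^2\ge p-3$, and $b^2>(p-3)/2$.
Writing $p=bj+\eps$, we obtain
\[
2p-2<b^2+j^2\le\frac{p-3}{2}+\frac{2(p+1)^2}{p-3}<3p-3.
\]
By \eqref{eq:trace}, $b^2+j^2=2p+t$, so $(j-b)^2=t+2\eps$ and $j=b+1$.
Then $p=b^2+b\pm1$, so $[b]$ has type F. This is a contradiction.

So one of the other two classes has type B.
We apply Lemma \ref{lem:quartic}(1) to its datum, with $u=p$.
If $3p=k^2-k+1$, then $[k]$ has type F, which is excluded. Therefore
\begin{equation}\label{eq:BF}
\begin{aligned}
&p=3(k^2+k+1),\quad k\equiv2\pmod3,\qquad\text{or}\\
&p=k^2+(k+1)(2s+1)=2s(s+1)(2s^2+1)+1,\quad k=2s^2,\ |s|\ge2.
\end{aligned}
\end{equation}
In the second case $p$ divides $k^4-k^2+1$, so it is prime to $3$, and it increases along $s=-2,2,-3,3,\dots$.
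In the first case $k^2+k$ determines $k$, since $-1-k\equiv0\pmod3$.
Thus $p$ determines $k$, and the third class does not have type B.

The third class therefore has type C, and $(p,k)$ appears in Proposition \ref{prop:table}.
Neither $(265,-26)$ nor $(1680,17)$ satisfies \eqref{eq:BF}.
In the first case of \eqref{eq:BF}, $p>2k^2$, so $p$ is $p_3$, $p_4$ or $p_6$.
These lead to $2k^2-11k+1=0$, $11k=1$ and $k^2-6k-6=0$, which have no integer solutions.
In the second case $k$ is even, so only rows 5 and 6 are possible. But $p_5<p<p_6$.
\end{proof}

\subsection{Sporadic knots}

\begin{proposition}\label{prop:S}
A lens space carrying a class of type S carries at most two classes.
\end{proposition}

\begin{proof}
Suppose that $L$ carries three classes, one of which is given by $11p=2k^2+k+1$.
For $|k|\le35$, the values of $p\ge2$ are
\[
2,\ 11,\ 14,\ 32,\ 37,\ 64,\ 71,\ 107,\ 116,\ 161,\ 172,\ 226,
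\]
and none is admissible.
So $|k|\ge36$ and $p>6|k|$.
Since $p$ determines $k$, there is no second class of type S.
We have $2k^2\equiv-(k+1)$ and $k^{-2}\equiv2k-1\pmod p$.
If $L$ carried a class of type F, then by \eqref{eq:trace} $p$ would divide the non-zero number $3k-3-2t$, which is too small.

Suppose that $L$ carries a class of type C, with $p=ij+\eps$ and $k^2\equiv\tau i^2$.
As in Case 2 of Proposition \ref{prop:table}, write $2\tau i^2=\lambda p-(k+1)$ and $\tau j^2=\gamma p+2k-1$, with $\lambda$ odd. Then
\[
(\lambda\gamma-2)p+\lambda(2k-1)-\gamma(k+1)=11-4\eps.
\]
If $i<j$, then $\lambda=\tau$, and $2i^2\ge p-|k+1|$ divides $11+3\tau-4\eps$, which is impossible.
If $j<i$, then $\gamma=0$ or $\gamma=\tau=-\sgn k$.
In the first case $j^2=|2k-1|\ge71$ and $j$ divides $2-11\eps$, so $j=9$ or $13$.
Then $2k-1\equiv\pm4\pmod{11}$, contrary to (S).
In the second case $j^2=p-|2k-1|$ divides $3|k-1|+11-4\eps$, so $p\le5|k|+19<6|k|$.

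Hence the other two classes have type B.
By Proposition \ref{prop:BB}, one of them has a datum with $k'^{-2}\equiv\pm k^2\pmod p$.
For this datum, in the notation of Section \ref{sec:BB},
\[
\xi=\frac{4p}{p-|k+1|}<4.734,
\]
because $11p/|k+1|=|2k-1|+2/|k+1|>71$.
By Table \ref{tab:xi}, $m=4$.
Now \eqref{eq:small} gives $|2k'-1|+|\theta|=4p/|k+1|$, that is,
\[
11|2k'-1|-4|2k-1|=\frac{8}{|k+1|}-11|\theta|.
\]
The left side is an odd integer. The right side lies in $(-1,1)$, since $|\theta|\le1/11$. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:arith}]
Choose a type for each of the three classes.
Types S and F are excluded by Propositions \ref{prop:S} and \ref{prop:F}.
The combinations BBB, BBC and CCC are excluded by Propositions \ref{prop:BB}, \ref{prop:BBC} and \ref{prop:CCC}.
Proposition \ref{prop:BCC} settles the last combination.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main} and Corollary \ref{cor:hfk}]
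By Proposition \ref{prop:nonint}, and after taking mirror images, we may assume that the slope is an integer $p\ge2$.
By Theorem \ref{thm:list}, the knot Floer homology of a knot is determined by the class of its surgery.
So the corollary follows from Theorem \ref{thm:arith}.

A tunnel number one knot with a lens space surgery is doubly primitive \cite{LMP}.
Every integral lens space slope of a doubly primitive knot in $S^3$ is the surface slope of some doubly primitive position; see \cite[Theorem 10]{BDH} and \cite{CGLS}.
By Theorem \ref{thm:list}, non-equivalent knots of tunnel number at most one therefore have different classes.
Theorem \ref{thm:main} now follows from Theorem \ref{thm:arith} and the proof of Theorem \ref{thm:exist}.
\end{proof}

\end{document}
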